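# Classical solutions of fully nonlinear path-dependent PDEs: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Evans–Krylov–Schauder theorem for path-dependent PDEs. A convex, uniformly parabolic equation has a unique classical solution if its data are Hölder continuous and a change of the history of size $r$, during a time $r^2$, changes the data by $O(r^\gamma)$ with $\gamma>2$. The data need not be differentiable or have a finite-dimensional structure. For data that are $\theta$-Hölder in the $L^p$ norm of the path, the condition is $\theta(1+2/p)>2$. It is sharp, even for the heat equation.

The same threshold governs Peng's representation problem for $G$-martingales. Above it, the second-order term exists and is continuous before the terminal time. Below it, the increasing part is generically nonzero and singular. In particular, the representation fails for some bounded terminal variables that are Lipschitz in the uniform norm.

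## 1. Introduction

We study the equation

$$
\partial_tu+F(t,\omega,u,\partial_xu,\partial_x^2u)=0,\qquad u(T,\omega)=\Phi(\omega),\tag{1}
$$

where $\omega$ is a path and the derivatives are those of Dupire [Du]. Such equations are the Kolmogorov and Bellman equations of non-Markovian problems [Pe1].

### 1.1 Previous results

Viscosity solutions of (1) are well developed; see, for example, [ETZ, Zh]. Much less is known about regularity.

* Peng and Wang [PW] constructed classical solutions of semilinear equations with the Laplacian as principal part and twice differentiable data. Further results for smooth or cylindrical data are in [FZ, CR].
* Tang and Zhang [TZ] extended [PW] to mean-field equations. They single out path-dependent coefficients, and the associated control problems, as the main obstacle.
* Bouchard, Loeper and Tan [BLT] showed that solutions of certain fully nonlinear equations inherit *one* vertical derivative from $C^{1+\alpha}$ data. They write: "The (very difficult) question of whether a uniform ellipticity condition can regularize the solution is left for future research."
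* Bouchard and Tan [BT] proved such regularization for linear one-dimensional equations whose data depend only on the two variables $\omega(t)$ and $\int_0^t\omega\,dA$.

For variable coefficients, [TZ, §3.3] proposes the functional obtained by freezing the drift and volatility at the initial history. This functional does not solve the equation in general. Take unit volatility, no source, $\Phi=\omega(T)$ and drift $b=\int_0^T\omega(s\wedge t)\,ds$. The functional is $\omega(t)+(T-t)b$, and its residual in the equation is $(T-t)^2b$.

A probabilistic form of the regularity question is Peng's representation problem [Pe2]. By Soner–Touzi–Zhang [STZ] and Song [So1], conditional $G$-expectations decompose as

$$
\hat{\mathbb E}_t[\xi]=\hat{\mathbb E}[\xi]+\int_0^tZ\cdot dB-K_t
$$

with $K$ nondecreasing. Peng asked for which $\xi$ one has

$$
K_t=\int_0^tG(\eta_s)\,ds-\frac12\int_0^t\eta_s:d\langle B\rangle_s.\tag{2}
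$$

He proved (2) for cylindrical $\xi$. Peng, Song and Zhang [PSZ] extended it to a completion of that class under a specially designed metric.

The recent preprint [Pr, Theorem 7.1] constructs a nonincreasing $G$-martingale with no representation having $\eta\in M_G^1$. If $\xi$ need only be quasi-continuous, singular examples also follow from [So2, Proposition 5.2] by uniform approximation: compose $\langle B\rangle_t-\bar at$ with a Cantor function. The resulting $\xi$ is not a continuous function of the path. To my knowledge, it was not known whether Lipschitz continuity of $\xi$ implies (2).

### 1.2 Setting

Let $\mathbb D$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$, with the uniform norm $\|\cdot\|$. Put

$$
\omega_t=\omega(\cdot\wedge t),\qquad \omega^{t,x}=\omega1_{[0,t)}+x1_{[t,T]},
$$

$$
\mathbf d\big((t,\omega),(t',\omega')\big)=|t-t'|^{1/2}+\|\omega_t-\omega'_{t'}\|.
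$$

The vertical derivatives $\partial_xu,\partial_x^2u$ are the derivatives of $x\mapsto u(t,\omega^{t,x})$ at $x=\omega(t)$. The horizontal derivative $\partial_tu$ is the right derivative of $s\mapsto u(s,\omega_t)$ at $s=t$.

A *classical solution* is a bounded $\mathbf d$-continuous functional on $[0,T]\times\mathbb D$ with the following properties. These three derivatives exist and are $\mathbf d$-continuous for $t<T$. They are bounded on $[0,T']\times\mathbb D$ for each $T'<T$. Equation (1) holds everywhere.

Write $J=(y,z,M)\in\mathbb R\times\mathbb R^d\times\mathbb S^d$. Fix $0<\lambda\le\Lambda$, $L\ge1$ and $\beta,\theta,\kappa\in(0,1]$.

**(A1) Structure.** $F$ is convex in $M$ and $L$-Lipschitz in $y$ and in $z$. For $M'\ge0$,

$$
\lambda\operatorname{tr}M'\le F(t,\omega,y,z,M+M')-F(t,\omega,y,z,M)\le\Lambda\operatorname{tr}M'.
$$

Also $|F(t,\omega,0)|\le L$ and $|\Phi|\le L$.

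**(A2) Hölder continuity.** We have $|\Phi(\omega)-\Phi(\omega')|\le L\|\omega-\omega'\|^\beta$ and

$$
|F(t,\omega,J)-F(t',\omega',J)|\le L(1+|J|)\,\mathbf d\big((t,\omega),(t',\omega')\big)^\beta.
$$

**(A3) Memory.** If $\omega=\omega'$ outside $[a,b)\subset[0,T)$, then for every $t\ge b$,

$$
\max\left\{|\Phi(\omega)-\Phi(\omega')|,\ \frac{|F(t,\omega,J)-F(t,\omega',J)|}{1+|J|}\right\}\le L(b-a)^\kappa\|\omega-\omega'\|^\theta.
$$

The *memory exponent* is

$$
\gamma=\theta+2\kappa.
$$

Data that are $\theta$-Hölder in the $L^p$ norm of the history have $\kappa=\theta/p$, so that $\gamma=\theta(1+2/p)$. Condition (A3) does not restrict the dependence on the present value $\omega(t)$.

### 1.3 Results

Let $\alpha_0=\alpha_0(d,\lambda,\Lambda)\in(0,1)$ be the finite-dimensional exponent in (T1) below.

**Theorem 1 (classical solvability).** *Assume (A1)–(A3) with $\gamma>2$. Then (1) has a unique classical solution $u$. Set $\bar\beta=\min\{\beta,\gamma-2,\alpha_0\}$, and fix $0<\alpha<\bar\beta$ and $T'<T$.*

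1. *For $t<T$,*
$$
|\partial_xu|\le C(T-t)^{(\bar\beta-1)/2},\qquad |\partial_tu|+|\partial_x^2u|\le C(T-t)^{\bar\beta/2-1}.
$$
2. *The functionals $u,\partial_tu,\partial_xu,\partial_x^2u$ are $\mathbf d$-Hölder on $[0,T']\times\mathbb D$, with exponent $\alpha\theta/(2+\alpha)$.*
3. *Let $P_{t,\omega}(s,x)$ be the second-order parabolic Taylor polynomial of $u$ at $(t,\omega)$. If $t\le T'$, $s\in[t,T]$ and $\zeta=\omega$ on $[0,t)$, then*
$$
|u(s,\zeta)-P_{t,\omega}(s,\zeta(s))|\le C_{T'}\Big(\sqrt{s-t}+\sup_{[t,s]}|\zeta-\omega(t)|\Big)^{2+\alpha}.\tag{3}
$$

The theorem covers semilinear equations with path-dependent drift and nondegenerate volatility. It also covers Bellman equations in which that volatility is controlled. The data may be arbitrary bounded Lipschitz functions of the history in $L^p$, $p<2$. They may also be Lipschitz functions of fractional averages $\int_0^t(t-s)^{H-1/2}g(\omega(s))\,ds$, with $g$ bounded and Lipschitz and $H\in(0,1/2]$. In that case $\gamma=2+2H$.

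For $1\le p\le\infty$, let $C^\theta(L^p)$ be the space of functionals on $\mathbb D$ with finite norm

$$
\|\xi\|_{\theta,p}=\sup|\xi|+\sup\frac{|\xi(\omega)-\xi(\omega')|}{\|\omega-\omega'\|_{L^p}^\theta}.
$$

**Theorem 2 (sharpness).** *Let $d=T=1$. The equation $\partial_tu+\frac12\partial_x^2u=0$ has a classical solution for every $\Phi\in C^\theta(L^p)$ if and only if $\theta(1+2/p)>2$.*

For nonlinear equations, the failure below the threshold is much stronger. Fix $0<\underline a<\bar a$ and put

$$
G(M)=\tfrac12\sup\{\operatorname{tr}(aM):\underline aI\le a\le\bar aI\}.
$$

Let $\mathcal X_0=C^1(L^1)$ be the bounded $L^1$-Lipschitz functionals. Let $\mathcal X$ be the closure of $\mathcal X_0$ in $C^\theta(L^p)$.

**Theorem 3 (Peng's representation problem).**

1. *If $\theta(1+2/p)>2$, then (2) holds for every $\xi\in C^\theta(L^p)$. Moreover $Z\in H_G^2$ and $\eta\in M_G^1$, and both processes are continuous on $[0,T)$.*
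2. *Let $\theta(1+2/p)<2$ and $d=T=1$. Let $\mathbb P_0$ be the law of Brownian motion with variance $a_0\in[\underline a,\bar a]$. For every $\xi$ in a dense $G_\delta$ subset of $\mathcal X$, the function $t\mapsto\mathbb E^{\mathbb P_0}K_t$ is strictly increasing, and $dK$ is $\mathbb P_0$-a.s. carried by a deterministic Lebesgue-null set. For these $\xi$, no process $\eta$ with integrable paths satisfies (2).*

Thus (2) holds for all bounded $L^p$-Lipschitz variables when $p<2$, and fails for some of them when $p>2$, including $p=\infty$.

**Scope and method.** We do not treat the measure variable of [TZ], and we do not decide (2) at $\gamma=2$. The special structure in [BT] allows rougher dependence on the integral variable, so their result is not contained in Theorem 1.

The proof of Theorem 1 rests on two estimates. A time integral of the Hessian controls the dependence of the solution on the past. In turn, this dependence controls the Hessian, because at scale $r$ the solution is within $O(r^\gamma)$ of a solution of an ordinary PDE. Both estimates are linear, so Gronwall's lemma closes them. We use a variant of the path-freezing scheme of [BLT], the gauge function of Zhou [Zh], and the polynomial iteration of Safonov and Caffarelli [Sa, Ca].

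## 2. Tools

Put $Q_r(t,x)=[t,t+r^2)\times B_r(x)$ and $Jv=(v,Dv,D^2v)$. The notation $\|\cdot\|_Q$ means the supremum over $Q$. We use three standard results.

**(T1) Finite-dimensional Evans–Krylov–Schauder theory.** See [Sa], [Wa], [Li, Chapter XIV] and [Kr]. Let $H(s,x,J)$ have the convexity, ellipticity and Lipschitz properties in (A1). Suppose that $|H(s,x,0)|\le K_0$ and

$$
|H(s,x,J)-H(s',x',J)|\le(K_0+L|J|)\big(|s-s'|^{1/2}+|x-x'|\big)^\beta.
$$

There is $\alpha_0(d,\lambda,\Lambda)\in(0,1)$ such that the following hold for $0<\beta\le\alpha_0$.

* Bounded classical solutions of $\partial_sv+H(s,x,Jv)=0$ in $Q_1$ satisfy
$$
\|v\|_{C^{1+\beta/2,\,2+\beta}(Q_{1/2})}\le C(d,\lambda,\Lambda,L,\beta)\big(\|v\|_{Q_1}+K_0\big).
$$
* On $[s_0,s_1]\times\mathbb R^d$, the problem with bounded uniformly continuous terminal data has a bounded continuous solution that is $C^{1,2}$ for $s<s_1$.

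**(T2) Maximum principle.** Define the sublinear function

$$
\mathcal M(J)=\sup_{\lambda I\le a\le\Lambda I}\operatorname{tr}(aM)+L|z|+L|y|.
$$

Then $F(t,\omega,J)-F(t,\omega,J')\le\mathcal M(J-J')$. Let $W,\Psi$ be continuous on $[s_0,s_1]\times\mathbb R^d$ and $C^{1,2}$ for $s<s_1$, with $W-\Psi$ bounded above. If

$$
\partial_sW+\mathcal M(JW)\ge\partial_s\Psi+\mathcal M(J\Psi)
$$

and $W\le\Psi$ at time $s_1$, then $W\le\Psi$ throughout.

**(T3) Stochastic calculus.** The functional Itô formula [Du, CF] applies to classical solutions on $[t,T']$, along any continuous semimartingale continuation of a history. A path-dependent SDE has a weak solution if its coefficients are bounded, progressively measurable, and continuous in the path for each time [SV, §6.1].

In Sections 2–5 we assume the hypotheses of Theorem 1. Since $|F|\le C(1+|J|)$ and $\Phi$ is bounded, we may enlarge $L$ and replace $\beta$ by $\bar\beta$. Thus

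$$
\alpha<\beta\le\alpha_0,\qquad \beta\le\gamma-2\le\theta.
$$

Constants $C$ depend only on $d,T,\alpha$ and the constants in (A1)–(A3).

Given a vertex $(t,x_0)$, a *polynomial* means

$$
P(s,x)=q(s-t)+y+z\cdot(x-x_0)+\tfrac12M(x-x_0)\cdot(x-x_0).
$$

Put $|P|=|q|+|y|+|z|+|M|$. Call $P$ *admissible* for $H$ if $q+H(t,x_0,y,z,M)=0$.

**Lemma 4.** *Let $H$ be as in (T1) with $K_0=L$. Let $v$ be a bounded classical solution in $Q_r=Q_r(t,x_0)$, where $r\le\sqrt T$. Let $P$ be admissible, and suppose*

$$
\Xi\ge r^{-2}\|v-P\|_{Q_r}+r^\beta(1+|P|).
$$

*Then the Taylor polynomial $P'$ of $v$ at $(t,x_0)$ is admissible. For $r'\ge r$ and $0<\rho\le1/2$,*

$$
|P'-P|\le C\Xi,\qquad \|P'-P\|_{Q_{r'}}\le C\Xi r'^2,\qquad \|v-P'\|_{Q_{\rho r}}\le C\Xi\rho^{2+\beta}r^2.
$$

*Proof.* Admissibility of $P'$ is the equation at the vertex. Write $(\hat s,\hat x)=(t+r^2s,x_0+rx)$. The function $\tilde v(s,x)=r^{-2}(v-P)(\hat s,\hat x)$ solves in $Q_1$ the equation with operator

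$$
\tilde H(s,x,y,z,M)=\partial_sP+H\big(\hat s,\hat x,JP(\hat s,\hat x)+(r^2y,rz,M)\big).
$$

Since $P$ is admissible, $\tilde H(0,0,0)=0$. Hence $\tilde H$ satisfies (T1) with $L$ replaced by $C$ and with $K_0=Cr^\beta(1+|P|)$. The $C^{1+\beta/2,2+\beta}(Q_{1/2})$ norm of $\tilde v$ is therefore at most $C\Xi$. Scaling back gives the three bounds. ∎

## 3. The approximation scheme

Let $h=T/n$ and $t_j=jh$. Write $\lfloor s\rfloor$ for the largest grid point not exceeding $s$. Call $[t_j,t_{j+1})$ a *cell*.

Define functions $V^\omega(s,x)$ backwards in time. Set $V^\omega(T,x)=\Phi(\omega^{T,x})$. On the $j$-th cell, solve

$$
\partial_sV^\omega+F(s,\omega^{t_j,x},JV^\omega)=0,\qquad V^\omega(t_{j+1}-,x)=V^{\omega^{t_j,x}}(t_{j+1},x).\tag{4}
$$

Thus $V^\omega(s,\cdot)$ depends only on $\omega|_{[0,\lfloor s\rfloor)}$. At the end of each cell, the current position is recorded as the history on that cell.

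Lemma 6 shows that the scheme is well defined. We first give a comparison lemma, valid on any time interval where $V$ has been constructed.

Fix $t<s_1\le T$, $\omega$ and $x_0$, and put $r=\sqrt{s_1-t}$. Let $\mathcal C$ be the set of paths equal to $\omega$ on $[0,\lfloor t\rfloor)$. For $\zeta\in\mathcal C$ and $s\ge t$, put

$$
m=m(s,\zeta)=\sup_{\lfloor t\rfloor\le\tau<\lfloor s\rfloor}|\zeta(\tau)-x_0|,\qquad \varrho=r+m+|x-x_0|,
$$

with $\sup\emptyset=0$.

**Lemma 5.** *Let $v$ be bounded and continuous on $[t,s_1]\times\mathbb R^d$ and $C^{1,2}$ for $s<s_1$. Let $\nu\in(0,1]$ and $A\ge0$. Let $g\ge0$ be integrable and continuous on each cell. Suppose that, for all $\zeta\in\mathcal C$, both functions $W^\zeta=\pm(V^\zeta-v)$ satisfy*

$$
\partial_sW^\zeta+\mathcal M(JW^\zeta)\ge-g(s)\varrho^\nu,\qquad W^\zeta(s_1,\cdot)\le A\varrho^\nu.
$$

*Then, whenever $m\le r$ and $|x-x_0|\le r$,*

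$$
|V^\zeta(s,x)-v(s,x)|\le C\Big(A+\int_t^{s_1}g\Big)r^\nu.
$$

*Proof.* We use Zhou's gauge in the form

$$
\Upsilon(m,x)=3|x|^2+\frac{(m^2-|x|^2)_+^3}{m^4},\qquad \Upsilon(0,x)=3|x|^2.
$$

It is $C^2$ in $x$, with $|D\Upsilon|\le C|x|$ and $|D^2\Upsilon|\le C$ uniformly in $m$. It also satisfies

$$
(m\vee|x|)^2\le\Upsilon(m,x)\le3(m\vee|x|)^2,\qquad \Upsilon(m\vee|x|,x)=\Upsilon(m,x).
$$

Put $\psi=r^2+\Upsilon(m,x-x_0)$. Since $r^2\le\min\{T,\psi\}$, we have

$$
\mathcal M(J\psi)\le C(1+\psi)\le C_1r^{-2}\psi,\qquad \varrho^\nu\le r^{\nu-2}\varrho^2\le6r^{\nu-2}\psi.
$$

Define

$$
\Psi^\zeta(s,x)=6r^{\nu-2}e^{C_1(s_1-s)/r^2}\Big(A+\int_s^{s_1}g\Big)\psi.
$$

On each cell $m$ is constant, so $\partial_s\Psi^\zeta+\mathcal M(J\Psi^\zeta)\le-g\varrho^\nu$. At time $s_1$ we have $W^\zeta\le\Psi^\zeta$.

Recording $x$ on a cell replaces $m$ by $m\vee|x-x_0|$, which leaves $\Upsilon$ unchanged. Hence

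$$
\Psi^\zeta(t_{j+1}-,x)=\Psi^{\zeta^{t_j,x}}(t_{j+1},x).
$$

By (4), $W$ obeys the same matching rule. Apply (T2) backwards, cell by cell and for all $\zeta\in\mathcal C$ at once. This gives $W^\zeta\le\Psi^\zeta$, which implies the claim. ∎

Define

$$
N(s)=1+\sup_{\omega,x}|JV^\omega(s,x)|,\qquad \mathcal A(s)=1+\int_s^TN(\tau)\,d\tau.
$$

**Lemma 6.** *The scheme is well defined and $|V|\le C$. For fixed $h$, the function $N$ is continuous on each cell and integrable on $[0,T)$. If $\omega=\omega'$ outside $[a,b)$, then*

$$
|V^\omega(s,x)-V^{\omega'}(s,x)|\le Le^{L(T-s)}\mathcal A(s)(b-a)^\kappa\|\omega-\omega'\|^\theta.\tag{5}
$$

*Proof.* At $s=T$, (5) follows from (A3). Suppose the assertions hold on $[t_{j+1},T]$. In this proof, $C_h$ may depend on $h$.

The function $V^\omega(t_{j+1},x)$ is bounded and $\beta$-Hölder in $(\omega,x)$, with constant $C_h$. For $\omega$ this follows from (5). For $x$ it follows from $N(t_{j+1})<\infty$, or from (A2) if $t_{j+1}=T$. So the terminal data in (4) are bounded and Hölder, and (T1) gives a solution. By (T2), the bound $|V|\le L(1+T-s)e^{L(T-s)}$ propagates.

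Fix $t$ in the cell and $x_0\in\mathbb R^d$. Apply Lemma 5 with $s_1=t_{j+1}$, $\nu=\beta$, $g=C$, and $v$ equal to the constant $c=V^\omega(t_{j+1}-,x_0)$. This gives $\|V^\omega-c\|_{Q_r}\le C_hr^\beta$ for $r^2=t_{j+1}-t$. Lemma 4, with the admissible polynomial of the form $c+q(s-t)$, now yields

$$
N(t)\le C_h(t_{j+1}-t)^{\beta/2-1}.
$$

Thus $N$ is integrable on the cell. By (T1), the functions $JV^\omega(\cdot,x)$ are equicontinuous on compact subintervals of the cell, so $N$ is continuous there.

Finally, let $\mu=(b-a)^\kappa\|\omega-\omega'\|^\theta$. The paths $\omega^{t_j,x}$ and $\omega'^{\,t_j,x}$ agree outside $[a,b)\cap[0,t_j)$. By (A3), the functions $W=\pm(V^\omega-V^{\omega'})$ satisfy

$$
\partial_sW+\mathcal M(JW)\ge-LN(s)\mu.
$$

The right side $\Psi$ of (5) satisfies $\Psi'+L\Psi\le-LN\mu$. It dominates $W$ at time $t_{j+1}-$, by the induction hypothesis applied to those two paths. Now (T2) gives (5). ∎

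## 4. Estimates independent of the mesh

Fix $t<T$, $\omega$ and $x_0$. Put

$$
R=\sqrt{T-t},\qquad \bar\omega=\omega^{\lfloor t\rfloor,x_0},\qquad w=V^{\bar\omega},\qquad H(s,x,J)=F(s,\omega^{\lfloor t\rfloor,x},J).
$$

For $s\ge t$, the operator $H$ satisfies (T1) with $K_0=L$. All cylinders in this section have vertex $(t,x_0)$.

Let $c=\Phi(\bar\omega)$. Lemma 5, with $s_1=T$, $v=c$, $\nu=\beta$, $A=L$ and $g=C$, gives

$$
\|w-c\|_{Q_R}\le CR^\beta.\tag{6}
$$

The next lemma shows that $w$ is close to a solution of an ordinary PDE at every scale.

**Lemma 7.** *For $0<r\le R$, let $v_r$ solve $\partial_sv_r+H(s,x,Jv_r)=0$ on $[t,t+r^2)\times\mathbb R^d$ with terminal value $w(t+r^2,\cdot)$. Then*

$$
\|w-v_r\|_{Q_r}\le C\mathcal A(t)\big(\lfloor t+r^2\rfloor-\lfloor t\rfloor\big)^\kappa r^\theta.\tag{7}
$$

*Proof.* Put $s_1=t+r^2$ and $\ell=\lfloor s_1\rfloor-\lfloor t\rfloor$. Let $\zeta\in\mathcal C$ and $s\in[t,s_1)$. The paths $\zeta^{\lfloor s\rfloor,x}$ and $\omega^{\lfloor t\rfloor,x}$ differ only on $[\lfloor t\rfloor,\lfloor s\rfloor)$, and by at most $m+|x-x_0|$. Apply (A3) at $J=JV^\zeta$. It shows that $W=\pm(V^\zeta-v_r)$ satisfies

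$$
\partial_sW+\mathcal M(JW)\ge-LN(s)\ell^\kappa\varrho^\theta.
$$

At time $s_1$, estimate (5) for the paths $\zeta^{\lfloor s_1\rfloor,x_0}$ and $\bar\omega$ gives $|W|\le C\mathcal A(s_1)\ell^\kappa m^\theta$. Apply Lemma 5 and evaluate at $\zeta=\bar\omega$, for which $m=0$. ∎

**Proposition 8.** *Uniformly in $h$, we have $\mathcal A(0)\le C$. If $h\le R^2$, there is an admissible polynomial $P^h$ such that*

$$
\|w-P^h\|_{Q_r}\le CR^{\beta-2-\alpha}r^{2+\alpha}\qquad(\sqrt h\le r\le R).\tag{8}
$$

*Proof.* **Step 1: iteration.** Choose $\rho\le1/2$ such that $C\rho^\beta\le\rho^\alpha/2$, where $C$ is the constant of Lemma 4. Set $r_k=\rho^kR$ and

$$
P_0=c-H(t,x_0,c,0,0)(s-t).
$$

Let $P_{k+1}$ be the Taylor polynomial of $v_{r_k}$ at $(t,x_0)$. All these polynomials are admissible. Put

$$
E_k=r_k^{-2}\|w-P_k\|_{Q_{r_k}},\qquad e_k=r_k^{-2}\|w-v_{r_k}\|_{Q_{r_k}},
$$

$$
p_k=1+|P_k|,\qquad \Xi_k=E_k+e_k+r_k^\beta p_k.
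$$

By (6), $p_0+E_0\le CR^{\beta-2}$. Lemma 4, applied to $v_{r_k}$ and $P_k$, gives

$$
p_{k+1}\le p_k+C\Xi_k,\qquad E_{k+1}\le\tfrac12\rho^\alpha E_k+Ce_k+r_k^\beta p_k.\tag{9}
$$

Summing the second inequality yields

$$
\sum_{i\le k}E_i\le2E_0+C\sum_{i\le k}(e_i+r_i^\beta p_i).
$$

Insert this into the sum of the first inequality. Since $\sum_ir_i^\beta\le C$, the discrete Gronwall lemma gives

$$
p_{k+1}\le C\Big(R^{\beta-2}+\sum_{i\le k}e_i\Big).\tag{10}
$$

**Step 2: the bound on $\mathcal A$.** Let $\Delta=\lfloor t\rfloor+h-t$ be the time to the next grid point. By (7),

$$
e_k\le C\mathcal A(t)\big(r_k^{\gamma-2}+h^\kappa r_k^{\theta-2}\big)1_{\{r_k^2\ge\Delta\}}.
$$

Since $\gamma>2$, summing the two geometric series gives

$$
\sum_ke_k\le C\mathcal A(t)b_h(t),\qquad b_h(t):=1+h^\kappa(\lfloor t\rfloor+h-t)^{\theta/2-1}.
$$

For large $k$ we have $e_k=0$. Then $P_{k+1}$ is the Taylor polynomial of $w$ at $(t,x_0)$. Moreover $w=V^\omega$ on the cell containing $t$. Taking the supremum over $\omega$ and $x_0$ in (10), we obtain

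$$
N(t)\le C(T-t)^{\beta/2-1}+Cb_h(t)\mathcal A(t).
$$

Using $\gamma>2$ again,

$$
\int_0^Tb_h(t)\,dt=T+\frac{2T}{\theta}h^{\gamma/2-1}\le C.
$$

By Lemma 6, $\mathcal A$ is finite and absolutely continuous, with $\mathcal A'=-N$ almost everywhere. Gronwall's lemma gives $\mathcal A(0)\le C$.

**Step 3: the expansion.** Let $k_*$ be the last index with $r_{k_*}^2\ge h$. For $k\le k_*$ we now have $e_k\le Cr_k^{\gamma-2}\le Cr_k^\beta$. By (10), $p_k\le CR^{\beta-2}$. Induction in (9) gives

$$
\Xi_k\le CR^{\beta-2}\rho^{k\alpha}\qquad(k\le k_*).
$$

Set $P^h=P_{k_*}$. The second estimate of Lemma 4 shows that, for $k\le k_*$,

$$
\|w-P^h\|_{Q_{r_k}}\le r_k^2E_k+Cr_k^2\sum_{k\le i<k_*}\Xi_i\le CR^{\beta-2-\alpha}r_k^{2+\alpha}.
$$

Every $r\in[\sqrt h,R]$ lies in $(\rho r_k,r_k]$ for some $k\le k_*$. This proves (8). ∎

Estimates (6) and (8) give $\|P^h-c\|_{Q_R}\le CR^\beta$. The coefficients of $P^h$ therefore satisfy

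$$
|y|\le C,\qquad |z|\le CR^{\beta-1},\qquad |q|+|M|\le CR^{\beta-2}.\tag{11}
$$

## 5. Proof of Theorem 1

**The limit.** Take all limits as $n\to\infty$ along one fixed free ultrafilter, so that every bounded real sequence converges. Define

$$
u(t,\omega)=\lim V^\omega(t,\omega(t)).
$$

This functional is bounded and non-anticipative, and $u(T,\cdot)=\Phi$. By (5) and Proposition 8,

$$
|u(s,\zeta)-u(s,\zeta')|\le C\|\zeta_s-\zeta'_s\|^\theta\qquad\text{if }\zeta(s)=\zeta'(s).\tag{12}
$$

Fix $(t,\omega)$ with $t<T$, and use Section 4 with $x_0=\omega(t)$. Let $P_{t,\omega}=\lim P^h$, with coefficients $(q,y,z,M)$. They satisfy (11).

The paths $\bar\omega$ and $\omega_t$ differ only on $[\lfloor t\rfloor,t)$. Hence (A3), admissibility and (6) give

$$
q+F(t,\omega,y,z,M)=0,\qquad |u(t,\omega)-\Phi(\omega_t)|\le C(T-t)^{\beta/2}.\tag{13}
$$

**The expansion.** Let $r\le R$ and $s\in[t,t+r^2)$. Suppose $\zeta=\omega$ on $[0,t)$ and $|\zeta-x_0|<r$ on $[t,s]$. Use (5) to compare $\zeta^{s,x_0}$ with $\omega_t$, and then $\omega_t$ with $\bar\omega$. This gives

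$$
|V^\zeta(s,\zeta(s))-w(s,\zeta(s))|\le Cr^\gamma+Ch^\kappa\|\omega\|^\theta.
$$

Combine this with (8) and pass to the limit. We obtain (3), for the polynomial just defined, whenever the quantity in parentheses in (3) is less than $R$. Otherwise (3) follows from boundedness of $u$ and (11).

**The derivatives.** Take $s=t$ and $\zeta=\omega^{t,x}$ in (3). This shows that $y=u(t,\omega)$ and $z=\partial_xu(t,\omega)$. Taking $\zeta=\omega_t$ shows that $q=\partial_tu(t,\omega)$.

Now put $r=|x-x_0|$. By (3), the polynomials $P_{t,\omega}(t,\cdot)$ and $P_{t,\omega^{t,x}}(t,\cdot)$ differ by $O(r^{2+\alpha})$ on $B_r(x)$. Their gradients at $x$ therefore differ by $O(r^{1+\alpha})$. Thus

$$
\partial_xu(t,\omega^{t,x})=z+M(x-x_0)+O(|x-x_0|^{1+\alpha}),
$$

so $M=\partial_x^2u(t,\omega)$. Equation (1) follows from (13), and assertion 1 follows from (11).

**Continuity.** Let $t\le t'\le T'$ and $\varepsilon=\mathbf d((t,\omega),(t',\omega'))$. Put $r=\varepsilon^{\theta/(2+\alpha)}$. Since the coefficients are bounded, it suffices to treat $0<r\le\min\{1,\sqrt{T-T'}\}$. Then $\varepsilon\le r$.

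For $(s,x)\in Q_r(t',\omega'(t'))$, put

$$
\zeta'=\omega'^{\,t',x},\qquad \zeta=\omega1_{[0,t)}+\zeta'1_{[t,T]}.
$$

Apply (3) to $\zeta$ at $(t,\omega)$ and to $\zeta'$ at $(t',\omega')$. Together with (12), this gives

$$
\|P_{t,\omega}-P_{t',\omega'}\|_{Q_r(t',\omega'(t'))}\le C_{T'}(r^{2+\alpha}+\varepsilon^\theta)\le C_{T'}r^{2+\alpha}.
$$

The coefficients of the two polynomials at the vertex $(t',\omega'(t'))$ thus differ by at most $C_{T'}r^\alpha$. Moving the vertex of $P_{t,\omega}$ changes its coefficients by at most $C_{T'}\varepsilon$. This proves assertion 2. Continuity of $u$ at time $T$ follows from (13) and (A2).

**Uniqueness.** Let $u_1,u_2$ be classical solutions and $U=u_1-u_2$. Mollify $F$ in $J$ to obtain $F_\varepsilon$ with $|F_\varepsilon-F|\le C\varepsilon$. Define

$$
(c,b,a)=\int_0^1D_JF_\varepsilon\big(t,\omega,Ju_2+\tau(Ju_1-Ju_2)\big)\,d\tau,
$$

where $Ju=(u,\partial_xu,\partial_x^2u)$. These coefficients are bounded uniformly in $\varepsilon$ and continuous for $t<T$, and $\lambda I\le a\le\Lambda I$. Moreover,

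$$
|\partial_tU+a:\partial_x^2U+b\cdot\partial_xU+cU|\le C\varepsilon.
$$

By (T3), the equation $dX=b\,ds+\sqrt{2a}\,dW$ has a weak solution starting from any history $(t,\omega)$. Apply Itô's formula to $e^{\int_t^sc}\,U(s,X)$, take expectations, and let $s\uparrow T$. Since $U(T,\cdot)=0$, we get $|U(t,\omega)|\le C\varepsilon$. Hence $U=0$. ∎

## 6. Proof of Theorem 2

Sufficiency follows from Theorem 1. Suppose $\theta(1+2/p)\le2$.

For $k\ge2$, put $\delta_k=2^{-k}$ and $I_k=[\frac12+\delta_k,\frac12+2\delta_k)$. Let $\ell_k(\omega)$ be the mean of $\omega$ over $I_k$. Define the bounded functional

$$
\Phi(\omega)=\sum_{k\ge2}\frac{\delta_k}{k}\cos\frac{\ell_k(\omega)}{\sqrt{\delta_k}}.
$$

If $\theta<1$, Hölder's inequality and $\frac12+\frac1p\le\frac1\theta$ give

$$
|\Phi(\omega+f)-\Phi(\omega)|\le\sum_k\min\big\{2\delta_k,\ \delta_k^{1-1/\theta}\|f\|_{L^p}\big\}\le C\|f\|_{L^p}^\theta.
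$$

For the last inequality, split the sum at $\delta_k=\|f\|_{L^p}^\theta$.

If $\theta=1$, then $p\ge2$. The intervals $I_k$ are disjoint, so

$$
|\Phi(\omega+f)-\Phi(\omega)|\le\sum_kk^{-1}\|f\|_{L^2(I_k)}\le C\|f\|_{L^p}.
$$

Thus $\Phi\in C^\theta(L^p)$ in both cases.

The mean of standard Brownian motion over $[\delta,2\delta]$ has variance $4\delta/3$. By Itô's formula, a classical solution would therefore satisfy

$$
\varphi(x):=u\big(\tfrac12,x1_{[1/2,1]}\big)=e^{-2/3}\sum_{k\ge2}\frac{\delta_k}{k}\cos\frac{x}{\sqrt{\delta_k}}.
$$

The function $\varphi$ is even. Since $\sum1/k=\infty$, Fatou's lemma gives $(\varphi(0)-\varphi(x))/x^2\to\infty$ as $x\to0$. So $\varphi$ is not twice differentiable at $0$, a contradiction. ∎

## 7. Proof of Theorem 3

### 7.1 Above the threshold

Let $u$ be the solution given by Theorem 1 for $F=G$ and $\Phi=\xi$. Put

$$
Z_t=\partial_xu(t,B),\qquad \eta_t=\partial_x^2u(t,B).
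$$

On each $[0,T']$ these processes are bounded and $\mathbf d$-Hölder. They are therefore limits of their time discretizations in the norms of $H_G^2$ and $M_G^1$. By assertion 1 of Theorem 1, $|Z|^2$ and $|\eta|$ have deterministic integrable bounds on $[0,T)$. Hence $Z\in H_G^2$ and $\eta\in M_G^1$.

Itô's formula, under each martingale law representing $\hat{\mathbb E}$, gives quasi-surely

$$
u(t,B)=u(0,0)+\int_0^tZ\cdot dB-\int_0^tG(\eta_s)\,ds+\frac12\int_0^t\eta_s:d\langle B\rangle_s.
$$

Every process of this form, with $Z\in H_G^2$ and $\eta\in M_G^1$, is a $G$-martingale [Pe2; PSZ, §2.3]. Its terminal value is $\xi$. Thus $u(t,B)=\hat{\mathbb E}_t[\xi]$, which proves part 1.

### 7.2 Preliminaries below the threshold

From now on $d=T=1$ and $\gamma=\theta(1+2/p)<2$.

Let $\mathfrak P_s$ be the set of laws of continuous martingales $X$ that vanish on $[0,s]$ and satisfy $d\langle X\rangle/dt\in[\underline a,\bar a]$ afterwards. Fix $a_1\in[\underline a,\bar a]\setminus\{a_0\}$. For any starting time, write $\mathbb P_0,\mathbb P_1$ for the laws with constant variances $a_0,a_1$.

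For $\xi\in\mathcal X_0$, Theorem 1 applies with memory exponent $3$. It gives a classical solution $u^\xi$ of the $G$-heat equation. This solution satisfies

$$
u^\xi(s,\omega)=\sup_{\mathbb P\in\mathfrak P_s}\mathbb E^{\mathbb P}u^\xi(t,\omega_s+X)\qquad(s\le t\le1).\tag{14}
$$

Indeed, Itô's formula gives "$\ge$". For the reverse inequality, choose a continuous function $a_\varepsilon:\mathbb R\to[\underline a,\bar a]$ with $\frac12a_\varepsilon(M)M\ge G(M)-\varepsilon$. Use (T3) to construct a martingale with variance $a_\varepsilon(\partial_x^2u^\xi)$, and apply Itô's formula again.

Taking $t=1$ in (14) gives $\sup|u^\xi-u^{\xi'}|\le\sup|\xi-\xi'|$. So $u^\xi$ extends to $\xi\in\mathcal X$ by uniform limits. By Section 7.1, $u^\xi(t,B)=\hat{\mathbb E}_t[\xi]$ for all these $\xi$.

Define

$$
f_\xi(t)=\mathbb E^{\mathbb P_0}u^\xi(t,B)=\hat{\mathbb E}[\xi]-\mathbb E^{\mathbb P_0}K_t,\qquad \mu_\xi=-df_\xi.
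$$

The function $f_\xi$ is continuous and nonincreasing. The map $\xi\mapsto f_\xi$ is continuous from $\mathcal X$ to $C[0,1]$. We will show that $\mu_\xi$ is generically singular and has full support.

The idea is to penalize the controller in (14) for first departing from variance $a_0$ outside a small set of permitted times. The loss of value then concentrates on those times. When $\gamma<2$, this penalty can be made small in $\mathcal X$.

### 7.3 Detecting a change of volatility

Let $h=1/n$ and $I_j=[(j-1)h,jh]$. Let $\bar v_j=h^{-1}(\langle X\rangle_{jh}-\langle X\rangle_{(j-1)h})$ be the mean variance on $I_j$.

**Lemma 9.** *Fix $0<\varepsilon\le|\sqrt{a_1}-\sqrt{a_0}|/3$. For all sufficiently small $h$, there are functionals $\chi_j:\mathbb D\to(0,1]$, each depending only on the increments of the path on $I_j$, with the following properties. In (a) and (b), the starting time $s$ is at most $(j-1)h$.*

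(a) *$\mathbb E^{\mathbb P_0}\chi_j\le2h^3$ and $\mathbb E^{\mathbb P_1}(1-\chi_j)\le h^3$.*

(b) *For every $\mathbb P\in\mathfrak P_s$,*

$$
\mathbb P\big(\chi_j<1,\ |\bar v_j-a_0|>6\sqrt{\bar a}\,\varepsilon\big)\le h^3.
$$

(c) *For any $c_1,\dots,c_n\in[0,1]$, the functional*

$$
\Theta=\sum_{j=1}^nc_j\chi_j\prod_{k<j}(1-\chi_k)
$$

*belongs to $\mathcal X_0$, and $h\|\Theta\|_{\theta,p}\to0$ as $h\to0$, uniformly in the $c_j$. The same holds for each $\chi_j$ in place of $\Theta$.*

*Proof.* Choose $\nu>0$ with $(1+\nu)\gamma<2$, and put $\ell=h^{1+\nu}$. Fix $\phi\in C_c^\infty(0,1)$ with $\int\phi^2=1$. Define

$$
A_r(\omega)=-\ell^{-3/2}\int\phi'\Big(\frac{\tau-r}{\ell}\Big)\omega(\tau)\,d\tau,\qquad \sigma_j(\omega)=\Big(\frac1h\int_{(j-1)h}^{jh-\ell}A_r(\omega)^2\,dr\Big)^{1/2}.
$$

Each $\sigma_j$ is a seminorm that depends only on the increments on $I_j$. By Hölder's inequality,

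$$
|\sigma_j(\omega)-\sigma_j(\omega')|\le C\ell^{-1/2-1/q}\|\omega-\omega'\|_{L^q}\qquad(1\le q\le\infty).\tag{15}
$$

Under $\mathbb P\in\mathfrak P_s$, integration by parts gives $A_r=\ell^{-1/2}\int\phi((\tau-r)/\ell)\,dX_\tau$. Put

$$
R_r=A_r^2-\frac1\ell\int\phi^2\Big(\frac{\tau-r}{\ell}\Big)\,d\langle X\rangle_\tau.
$$

Then $R_r$ is $\mathcal F_{r+\ell}$-measurable and $\mathbb E[R_r\mid\mathcal F_r]=0$. Also $\|R_r\|_{L^k(\mathbb P)}\le C_k$ for every $k\ge2$.

Along each arithmetic progression of step $\ell$, the variables $R_r$ are therefore martingale differences. The Burkholder and Minkowski inequalities give

$$
\Big\|\frac1h\int_{(j-1)h}^{jh-\ell}R_r\,dr\Big\|_{L^k(\mathbb P)}\le C_k\sqrt{\ell/h}.
$$

By Fubini's theorem, the remaining part of $\sigma_j^2$ differs from $\bar v_j$ by at most $2\bar a\ell/h$. Hence $\|\sigma_j^2-\bar v_j\|_{L^k(\mathbb P)}\le C_kh^{\nu/2}$. Choose $k$ with $k\nu>6$. For small $h$, Markov's inequality gives, uniformly in $\mathbb P$ and $j$,

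$$
\mathbb P\big(|\sigma_j-\sqrt{\bar v_j}|>\varepsilon\big)\le h^3.\tag{16}
$$

Let $\psi(x)=\min\{1,(2-x)_+\}$, and define

$$
\chi_j=h^{3\psi(|\sigma_j-\sqrt{a_0}|/\varepsilon)}.
$$

Thus $\chi_j=h^3$ when $|\sigma_j-\sqrt{a_0}|\le\varepsilon$, and $\chi_j=1$ when $|\sigma_j-\sqrt{a_0}|\ge2\varepsilon$. Assertions (a) and (b) follow from (16).

For (c), note that $0\le\Theta\le1$ and

$$
\frac{\partial\Theta}{\partial\chi_j}=\prod_{k<j}(1-\chi_k)\Big(c_j-\sum_{i>j}c_i\chi_i\prod_{j<k<i}(1-\chi_k)\Big).
$$

The expression in large parentheses lies in $[-1,1]$. Therefore

$$
\sum_j\Big|\frac{\partial\Theta}{\partial\log\chi_j}\Big|\le\sum_j\chi_j\prod_{k<j}(1-\chi_k)\le1.
$$

This bound does not grow with the number of intervals. With (15), it yields

$$
\begin{aligned}
|\Theta(\omega)-\Theta(\omega')|&\le\max_j|\log\chi_j(\omega)-\log\chi_j(\omega')|\\
&\le C\varepsilon^{-1}\log(1/h)\,\ell^{-1/2-1/q}\|\omega-\omega'\|_{L^q}.
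\end{aligned}
$$

The same bound holds for $\chi_j$. Taking $q=1$ gives membership in $\mathcal X_0$. Taking $q=p$ and using $\min\{1,x\}\le x^\theta$ gives

$$
h\|\Theta\|_{\theta,p}\le h+C_\varepsilon(\log(1/h))^\theta h^{1-(1+\nu)\gamma/2}\longrightarrow0.\qquad∎
$$

### 7.4 Concentrating the increasing process

For $k\ge1$, let $\mathcal O_k$ be the set of $\xi\in\mathcal X$ for which some finite union of intervals $E\subset[0,1]$ satisfies

$$
|E|>1-2^{-k},\qquad \mu_\xi(E)<2^{-k}.
$$

This set is open, because $\xi\mapsto f_\xi$ is continuous.

**Lemma 10.** *Each $\mathcal O_k$ is dense in $\mathcal X$.*

*Proof.* Fix $\xi\in\mathcal X_0$ and $T'<1$, and write $u=u^\xi$. There is $\Gamma>0$ such that, for $s\le t\le T'$, all $\omega$ and all $\mathbb P\in\mathfrak P_s$,

$$
|\mathbb E^{\mathbb P}u(t,\omega_s+X)-u(s,\omega)|\le\Gamma(t-s),\tag{17}
$$

$$
(\mathbb E^{\mathbb P}-\mathbb E^{\mathbb P_0})\,u(t,\omega_s+X)\le\Gamma\,\mathbb E^{\mathbb P}|\langle X\rangle_t-a_0(t-s)|+\Gamma(t-s)^{1+\alpha/2}.\tag{18}
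$$

Estimate (17) follows from Itô's formula. For (18), take expectations in (3), using $\mathbb EX(t)=0$, $\mathbb EX(t)^2=\mathbb E\langle X\rangle_t$ and the Burkholder inequality.

Fix $\varepsilon$ as in Lemma 9 and an integer $m\ge2$. Put $\delta=mh$. Set $c_j=0$ if $j\equiv1\pmod m$, and $c_j=1$ otherwise. Define

$$
\xi'=\xi-\Gamma\bar a\delta\,\Theta,\qquad u'=u^{\xi'}.
$$

By Lemma 9(c), $\xi'\in\mathcal X_0$ and $\xi'\to\xi$ in $\mathcal X$ as $h\to0$.

Put $S_t=\prod_{jh\le t}(1-\chi_j)$. Then $\Theta=\sum_jc_j(S_{(j-1)h}-S_{jh})$. By Lemma 9(a),

$$
\mathbb E^{\mathbb P_0}(1-S_t)\le2h^2.\tag{19}
$$

Consider times $s=i\delta+h$ and $t=(i+1)\delta$ with $i\ge0$ and $t+h\le T'$. We bound $f_{\xi'}(s)$ from above and $f_{\xi'}(t)$ from below. Error terms $o(\delta)$ refer to $h\to0$ with $T',\varepsilon,m$ fixed, and are uniform in $i$.

*Upper bound.* Let $\mathcal D$ be the event that $\chi_j=1$ for some $I_j\subset[s,t]$. All these intervals have $c_j=1$, and $S_t=0$ on $\mathcal D$. Hence

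$$
\Theta\ge S_s-S_t\ge1_{\mathcal D}-(1-S_s).
$$

The right side depends only on the path up to time $t$. So (14), applied between times $t$ and $1$, gives

$$
u'(t,\cdot)\le u(t,\cdot)-\Gamma\bar a\delta1_{\mathcal D}+\Gamma\bar a\delta(1-S_s).
$$

By Lemma 9(b), every $\mathbb P\in\mathfrak P_s$ satisfies

$$
\mathbb E^{\mathbb P}|\langle X\rangle_t-a_0(t-s)|\le\bar a\delta\,\mathbb P(\mathcal D)+6\sqrt{\bar a}\,\varepsilon\delta+\bar a\delta mh^3.
$$

Insert these two inequalities into (14) and (18). The terms containing $\mathbb P(\mathcal D)$ cancel, leaving

$$
u'(s,\omega)\le\mathbb E^{\mathbb P_0}u(t,\omega_s+X)+6\Gamma\sqrt{\bar a}\,\varepsilon\delta+\Gamma\bar a\delta(1-S_s(\omega))+o(\delta).
$$

Integrate under $\mathbb P_0$ and use (19):

$$
f_{\xi'}(s)\le f_\xi(t)+6\Gamma\sqrt{\bar a}\,\varepsilon\delta+o(\delta).\tag{20}
$$

*Lower bound.* The interval $I_j=[t,t+h]$ has $c_j=0$. Therefore

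$$
\Theta\le1-S_t\chi_j\le(1-S_t)+(1-\chi_j).
$$

As before, this implies

$$
u'(t+h,\cdot)\ge u(t+h,\cdot)-\Gamma\bar a\delta\big[(1-S_t)+(1-\chi_j)\big].
$$

Use the law $\mathbb P_1$ in (14) on $[t,t+h]$. By (17), Lemma 9(a) and (19),

$$
f_{\xi'}(t)\ge f_\xi(t)-\Gamma h-o(\delta).\tag{21}
$$

*Conclusion.* Let $E$ be the union of all the intervals $[s,t]$ considered above. There are at most $1/\delta$ of them. Subtracting (21) from (20) and summing, we find

$$
\mu_{\xi'}(E)\le6\Gamma\sqrt{\bar a}\,\varepsilon+\frac\Gamma m+o(1),\qquad |E|=T'\Big(1-\frac1m\Big)+o(1).
$$

First choose $T'$ close to $1$, which fixes $\Gamma$. Then choose $\varepsilon$ small and $m$ large. For all sufficiently small $h$ we have $\xi'\in\mathcal O_k$. Since $\mathcal X_0$ is dense in $\mathcal X$, the lemma follows. ∎

### 7.5 End of the proof

For a nondegenerate interval $I\subset[0,1]$ with rational endpoints, let

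$$
\mathcal U_I=\{\xi\in\mathcal X:\mu_\xi(I)>0\}.
$$

This set is open. To see that it is dense, fix $\xi\in\mathcal X_0$, take $T'$ in the interior of $I$, and let $\Gamma$ be as in (17). For small $h$, choose $I_j=[s,t]\subset I\cap[0,T']$ and put $\xi'=\xi+2\Gamma h\chi_j$. By (14), (17) and Lemma 9(a),

$$
f_{\xi'}(t)\le f_\xi(t)+4\Gamma h^4,\qquad f_{\xi'}(s)\ge f_\xi(s)-\Gamma h+2\Gamma h(1-h^3).
$$

Since $f_\xi(s)\ge f_\xi(t)$, we have $\xi'\in\mathcal U_I$ for small $h$. Also $\xi'\to\xi$ by Lemma 9(c).

By Baire's theorem, the intersection of all the sets $\mathcal O_k$ and $\mathcal U_I$ is a dense $G_\delta$ subset of $\mathcal X$. Fix $\xi$ in it. The measure $\mu_\xi$ charges every nondegenerate interval, so $t\mapsto\mathbb E^{\mathbb P_0}K_t$ is strictly increasing.

Choose sets $E_k$ witnessing $\xi\in\mathcal O_k$, and put $E=\limsup_kE_k$. By the Borel–Cantelli lemma, $|E|=1$ and $\mu_\xi(E)=0$. Therefore

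$$
\mathbb E^{\mathbb P_0}\int_E dK=\mu_\xi(E)=0.
$$

So $dK$ is almost surely carried by the null set $[0,1]\setminus E$. A process of the form (2) is absolutely continuous under $\mathbb P_0$. Hence (2) would force $K=0$, contradicting $\mathbb E^{\mathbb P_0}K_1>0$. This proves part 2 of Theorem 3. ∎
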